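\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Short Proof that FDR Thresholding\\ Adapts to Unknown Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sparse vector is observed in Gaussian white noise and estimated by hard
thresholding at the level chosen by the Benjamini--Hochberg rule.
Abramovich, Benjamini, Donoho and Johnstone found the exact asymptotic
worst-case $\ell_r$ risk of this estimator over nearly-black classes and over
strong and weak $\ell_p$ balls. It matches the minimax risk when the limiting
False Discovery Rate (FDR) parameter $q$ is at most $1/2$, and exceeds it by an
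explicit factor when $q>1/2$.

We give a short, self-contained proof of their theorem. The argument counts
errors: missed signals and false discoveries have the same price, and each true
discovery brings with it $q/(1-q)$ false ones. There is no penalized surrogate
and no need to locate the random threshold, and all losses and parameter spaces
are handled together. The minimax risks are derived along the way. The proof
also widens the range of sparsity: the effective number of nonzero means need
only tend to infinity and be $o(n)$.
\end{abstract}

\section{Introduction}

A good threshold for a sparse signal depends on how sparse the signal is, and
this is seldom known. Abramovich, Benjamini, Donoho and Johnstone \cite{ABDJ},
henceforth ABDJ, showed that a rule designed for multiple testing finds the
right threshold by itself, accurately enough to attain the minimax constant.
Their statement is simple, but its proof occupies most of a long paper. Our
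purpose is to give a proof about as simple as the statement.

\subsection{Thresholding and Sparsity}

We observe
\[
  y_i=\mu_i+z_i,\qquad z_i\stackrel{i.i.d.}{\sim}N(0,1),\qquad i=1,\dots,n.
\]
A known noise level $\sigma_n$ is removed by rescaling, the radii below being
measured in units of $\sigma_n$, as in \cite[Section 4.1]{ABDJ}. Write
$|v|_{(1)}\ge\dots\ge|v|_{(n)}$ for the ordered magnitudes of a vector $v$. The
parameter space $\Theta_n$ is one of
\begin{align*}
 \ell_0[\eta_n]&=\{\mu:\ \#\{i:\mu_i\ne0\}\le n\eta_n\}
      &&\text{(nearly black, $p=0$)},\\
 \ell_p[\eta_n]&=\{\mu:\ \textstyle\sum_i|\mu_i|^p\le n\eta_n^p\}
      &&\text{(strong $\ell_p$, $p>0$)},\\
 m_p[\eta_n]&=\{\mu:\ |\mu|_{(i)}\le\eta_n(n/i)^{1/p}\text{ for all }i\}
      &&\text{(weak $\ell_p$, $p>0$)}.
\end{align*}
When $p=0$, the symbol $\eta_n^p$ means $\eta_n$. Risk, worst-case risk and
minimax risk are
\[
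 \rho(\hat\mu,\mu)=E_\mu\sum_i|\hat\mu_i-\mu_i|^r,\qquad
 \bar\rho(\hat\mu,\Theta_n)=\sup_{\mu\in\Theta_n}\rho(\hat\mu,\mu),\qquad
 R_n(\Theta_n)=\inf_{\hat\mu}\bar\rho(\hat\mu,\Theta_n).
\]

\subsection{The FDR Estimator}

Let $z$ be standard normal, with density $\phi$ and upper tail $\tilde\Phi$, and
put $G(t)=P(|z|\ge t)$. Given a level $q_n\in(0,1)$, define the boundary $t_x$ by
\[
  G(t_x)=q_nx/n\quad(0<x\le n),\qquad t_0=\infty .
\]
The step-up rule of Benjamini and Hochberg \cite{BH} takes $\hat k_F$ to be the
largest $j$ with $|y|_{(j)}\ge t_j$, or $0$ if there is none. Its set of
\emph{discoveries} is $S=\{i:|y_i|\ge t_{\hat k_F}\}$. The FDR estimator,
proposed by Abramovich and Benjamini \cite{AB}, is
$\hat\mu_{F,i}=y_iI\{i\in S\}$. By the maximality of $\hat k_F$,
\begin{equation}\label{eq:stepup}
  |y|_{(j)}<t_j\ \text{ for all }j>\hat k_F,\qquad\text{and hence}\qquad |S|=\hat k_F .
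\end{equation}

\subsection{Main Result}

The critical height and the effective number of nonzero means are
\[
   \tau=\sqrt{2\log\eta_n^{-p}},\qquad k=n\eta_n^p\tau^{-p}.
\]
Both depend on $n$. Set $u=1-p/r$ for weak $\ell_p$ balls, and $u=1$ for the
other two classes. We make two assumptions.
\begin{description}
\item[(H)] $\eta_n^p\to0$ and $k\to\infty$.
\item[(Q)] $q_n\to q\in[0,1)$ and $\log(1/q_n)=o(\tau^2)$.
\end{description}

\begin{theorem}\label{th:main}
Fix $r>0$ and $0\le p<\min(r,2)$, and assume (H) and (Q). Then, as
$n\to\infty$, $R_n(\Theta_n)\sim k\tau^r/u$ and
\[
  \bar\rho(\hat\mu_F,\Theta_n)
   =R_n(\Theta_n)\Bigl\{1+u\,\frac{(2q-1)_+}{1-q}+o(1)\Bigr\}.
\]
\end{theorem}

This contains Theorem 1.1 of ABDJ, which assumes $0\le p<r\le2$,
$\eta_n^p\in[n^{-1}\log^5n,\,n^{-\delta}]$, $q_n\to q\in[0,1)$ and
$q_n\ge\gamma/\log n$. Indeed, those conditions give
$2\delta\log n\le\tau^2\le2\log n$, so that $k\ge\frac12\log^4n$ and
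$\log(1/q_n)\le\log\log n+O(1)=o(\tau^2)$.

\subsection{A Counting Heuristic}

Suppose that $k$ means are large and the rest vanish. If $T$ large means are
discovered along with $V$ zeros, FDR control suggests $V\approx q(T+V)$. If each
miss and each false discovery costs $\tau^r$, the loss is about
\[
   \tau^r(k-T+V)\approx\tau^r\Bigl(k+\frac{2q-1}{1-q}\,T\Bigr).
\]
Maximizing over $0\le T\le k$ gives the constant in the theorem.

ABDJ use this accounting to interpret their lower bound
\cite[Section 5.4]{ABDJ}. We show that it also proves the upper bound. The
apparent obstacle is that the random threshold may be far above $\tau$, which
would make a miss expensive. But by \eqref{eq:stepup} the missed observations lie
under the boundary $t_j$, \emph{rank by rank}, and the total excess of that
boundary over $(1+\eps)\tau$ is negligible. So we need not know where the
threshold is. Nor need we know $T$, since the bound is linear in it.

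\subsection{Comparison with Earlier Work}

ABDJ first bound the risk of a complexity-penalized estimator, through a
covariance term that needs separate treatment for $r\neq2$. They then transfer
the bound to $\hat\mu_F$. Both steps rest on confining the random index to a
short window, which requires a detailed study of the mean number of exceedances
and of its derivative. None of these steps is needed for Theorem~\ref{th:main}.
We do borrow from ABDJ the scale $k$, the division of the means by size, the
use of exponential bounds for exceedance counts, and the shape of the least
favorable vectors.

Wu and Zhou \cite{WZ} studied sharp minimaxity of penalized rules, and lowered
the exponent $5$ in the sparsity condition to about $4.5$. Jiang and Zhang
\cite{JZ} proved adaptive minimaxity under squared error, over a still wider
range than (H), for \emph{smooth} thresholding at the FDR level. Their argument
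uses Gaussian concentration for Lipschitz functions and excludes hard
thresholding. Su and Cand\`es \cite{SC} proved sharp minimaxity of SLOPE over
nearly-black classes. A bound of $(1+o(1))kq/(1-q)$ on the number of false
discoveries appears in their analysis, and is a relative of our
Lemma~\ref{lem:count}. We have not found the range (H) in the literature for
$\hat\mu_F$ itself.

The minimax constants go back to \cite{DJHS,DJ,J94}, as does the device of hiding
spikes just below $\tau$. Priors with a fixed number of randomly placed spikes
are used in \cite{Jbook}, and Song and Cheng \cite{SoC} quantify the tradeoff
between false positives and estimation error. Section~\ref{sec:minimax} is a
short variant of these ideas, included so that every $r>0$ is covered and no
result has to be quoted.

\subsection{Contents}

Section~\ref{sec:adapt} divides the theorem into three bounds and records some
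elementary facts. Section~\ref{sec:minimax} bounds the minimax risk from below.
Section~\ref{sec:count} proves the one lemma we need about the FDR rule, and
Sections~\ref{sec:lower} and~\ref{sec:upper} deduce the lower and upper bounds on
its risk. Section~\ref{sec:down}, which is not needed for
Theorem~\ref{th:main}, recovers ABDJ's extension to step-down and penalized rules.

\section{Adaptive Minimaxity of FDR Thresholding}\label{sec:adapt}

From now on the hypotheses of Theorem~\ref{th:main} are in force, and
$\kappa=(2q-1)_+/(1-q)$. The number $\eps\in(0,1)$ is held fixed while
$n\to\infty$, and is sent to $0$ afterwards. Constants and $O$, $o$ terms may
depend on $\eps$, but are uniform over $\mu\in\Theta_n$.

\subsection{Upper and Lower Bound Results}

\begin{theorem}\label{th:upper}
$\bar\rho(\hat\mu_F,\Theta_n)\le k\tau^r\{1/u+\kappa+o(1)\}$.
\end{theorem}

\begin{proposition}\label{prop:minimax}
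$R_n(\Theta_n)\ge k\tau^r\{1/u+o(1)\}$.
\end{proposition}

\begin{theorem}\label{th:lower}
If $q>1/2$, then $\bar\rho(\hat\mu_F,\Theta_n)\ge k\tau^r\{1/u+\kappa+o(1)\}$.
\end{theorem}

These imply Theorem~\ref{th:main}. Theorem~\ref{th:upper} with $q_n\equiv1/2$,
together with Proposition~\ref{prop:minimax}, gives
$R_n(\Theta_n)\sim k\tau^r/u$. For general $q_n$, Theorem~\ref{th:upper} is then
matched by $\bar\rho(\hat\mu_F,\Theta_n)\ge R_n(\Theta_n)$ if $q\le1/2$, and by
Theorem~\ref{th:lower} if $q>1/2$.

\subsection{Sparsity Bounds}

In terms of $k$ and $\tau$, the three classes are defined by
\[
  \#\{i:\mu_i\neq0\}\le k,\qquad \sum_i|\mu_i|^p\le k\tau^p,\qquad
  |\mu|_{(i)}\le\tau(k/i)^{1/p}.
\]
In each case
\begin{equation}\label{eq:count}
   \#\{i:|\mu_i|>x\tau\}\le kx^{-p}\qquad(x>0).
\end{equation}
Integrating against $sx^{s-1}\,dx$ over $(0,1)$ gives
$\sum_i(|\mu_i|\wedge\tau)^s\le k\tau^ss/(s-p)$ for $s>p$. On a strong ball we
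may instead use $(|\mu_i|\wedge\tau)^r\le|\mu_i|^p\tau^{r-p}$. Thus, in all cases,
\begin{equation}\label{eq:trunc}
   \sum_i(|\mu_i|\wedge\tau)^r\le k\tau^r/u,\qquad
   \sum_i(|\mu_i|\wedge\tau)^2=O(k\tau^2).
\end{equation}

\subsection{Gaussian Tails and Quantiles}

We need only the crude fact that $\log E[|z|^s;|z|\ge t]\sim-t^2/2$ as
$t\to\infty$, for fixed $s\ge0$. Since $n/k=\tau^pe^{\tau^2/2}$, assumption (Q)
gives $\log\{n/(q_nk)\}\sim\tau^2/2$. Taking $s=0$, we find that
\begin{equation}\label{eq:quant}
   t_x\sim\tau\qquad\text{whenever}\qquad\log(x/k)=o(\tau^2).
\end{equation}
Next put $\lambda=(1+\eps)\tau$ and $\Delta=E(|z|^r-\lambda^r)_+$. Taking $s=r$
gives $\Delta\le\exp\{-(1+o(1))\lambda^2/2\}$, so $n\Delta/q_n=o(k)$. Also
$\Delta=\int_0^1(G^{-1}(v)^r-\lambda^r)_+\,dv$ has a nonincreasing integrand, so
it dominates the Riemann sum at the points $v=q_nj/n$. Hence
\begin{equation}\label{eq:excess}
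   E\sum_{i=1}^n(|z_i|^r-\lambda^r)_+=n\Delta=o(k),\qquad
   \sum_{j=1}^n(t_j^r-\lambda^r)_+\le\frac{n\Delta}{q_n}=o(k).
\end{equation}

\section{Minimax Estimation on $\ell_0$, $\ell_p$, $m_p$}\label{sec:minimax}

\subsection{Two Nearly Least Favorable Vectors}

Let $a=\lfloor(1+\eps)^{-p}k\rfloor$. The vectors $\mu^+$ and $\mu^-$ have a
\emph{head}
\[
   \mu_i^\pm=(1\pm\eps)\tau,\qquad 1\le i\le a,
\]
and, in the weak $\ell_p$ case only, a common \emph{tail}
\[
   \mu_i^\pm=(1-\eps)\tau(k/i)^{1/p},\qquad k<i\le k/\eps .
\]
All other entries vanish. Both vectors, and their permutations, lie in
$\Theta_n$, and they have $m\le k/\eps$ nonzero entries. Put
$b_\eps=(1-\eps)^r\int_1^{1/\eps}x^{-r/p}\,dx$ in the weak case, and $b_\eps=0$
otherwise. Then
\begin{equation}\label{eq:tail}
   \sum_{\rm tail}(\mu_i^\pm)^r=(b_\eps+o(1))k\tau^r,\qquad
   \lim_{\eps\to0}b_\eps=1/u-1 .
\end{equation}

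\subsection{Proof of Proposition \ref{prop:minimax}}

Let $h_1,\dots,h_m$ be the nonzero entries of $\mu^-$. They are at most
$(1-\eps)\tau$, and their minimum tends to infinity. Form a random
$\mu\in\Theta_n$ by placing them at distinct, uniformly random sites
$I_1,\dots,I_m$.

Given any estimator $\hat\mu$, let $D=\{i:|\hat\mu_i|>1\}$ if this set has at most
$d=m(1+\tau^r)$ elements, and let $D=\emptyset$ otherwise. For large $n$,
\begin{equation}\label{eq:list}
   \sum_i|\hat\mu_i-\mu_i|^r\ge\sum_{l=1}^m(h_l-1)^rI\{I_l\notin D\}.
\end{equation}
This is clear in the first case. In the second, more than $m\tau^r$ zero means
each incur a loss above $1$.

We claim that so short a list rarely contains $I_l$. Condition on the other
$m-1$ sites, so that $I_l$ is uniform on the $n-m+1$ free ones. Let $P_i$ be the
law of $y$ when $I_l=i$, and $P_0$ its law when the spike $h_l$ is deleted. On
$\{y_i\le h_l+\eps\tau\}$,
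\[
  \frac{dP_i}{dP_0}=e^{h_ly_i-h_l^2/2}\le e^{h_l^2/2+h_l\eps\tau}
   \le e^{(1-\eps^2)\tau^2/2}.
\]
Therefore
$P_i(i\in D)\le\tilde\Phi(\eps\tau)+e^{(1-\eps^2)\tau^2/2}P_0(i\in D)$. Average
over the free sites, using $|D|\le d$:
\[
  P(I_l\in D)\le\tilde\Phi(\eps\tau)+e^{(1-\eps^2)\tau^2/2}\frac{d}{n-m+1}
   =\tilde\Phi(\eps\tau)+O(\tau^re^{-\eps^2\tau^2/2})\to0,
\]
uniformly in $l$ and $\hat\mu$. Worst-case risk is at least average risk, so
\eqref{eq:list} and \eqref{eq:tail} give
\[
  R_n(\Theta_n)\ge(1-o(1))\sum_lh_l^r
   =k\tau^r\{(1-\eps)^r(1+\eps)^{-p}+b_\eps+o(1)\}.
\]
Now let $\eps\to0$. \qed

\section{Counting False Discoveries}\label{sec:count}

Divide the means into large and small ones, and count the discoveries of each kind:
\[
  A=\{i:|\mu_i|>(1-\eps)\tau\},\qquad B=A^c,\qquad T=|S\cap A|,\qquad V=|S\cap B|.
\]
By \eqref{eq:count}, $T\le|A|\le(1-\eps)^{-p}k$. The lemma says that the small
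means behave like zeros.

\begin{lemma}\label{lem:count}
Uniformly over $\mu\in\Theta_n$,
\[
   EV\le\frac{q}{1-q}\,ET+o(k).
\]
\end{lemma}

\begin{proof}
Let $N_B(x)=\#\{i\in B:|y_i|\ge t_x\}$, and fix $\delta>0$ with $q+3\delta<1$.

$1^\circ$. \emph{The mean count.} The function
$g(v)=P(|v+z|\ge t)=\tilde\Phi(t-v)+\tilde\Phi(t+v)$ is even, and
$g''(v)=(t-v)\phi(t-v)+(t+v)\phi(t+v)$. By Taylor's formula, for $i\in B$,
\[
   g(\mu_i)\le G(t)+\mu_i^2\sup\{w\phi(w):w\ge t-(1-\eps)\tau\}.
\]
Sum over $B$ and use \eqref{eq:trunc}:
\[
   EN_B(x)\le q_nx+Ck\tau^2\sup\{w\phi(w):w\ge t_x-(1-\eps)\tau\}.
\]
If $x\le k\tau^3$, then $t_x\ge t_{k\tau^3}\ge(1-\eps/2)\tau$ for large $n$, by
\eqref{eq:quant}. The supremum is then $o(\tau^{-2})$, and the last term is
$o(k)$. If $x>k\tau^3$, the last term is at most $Cx/\tau$, since
$w\phi(w)\le1$. So for large $n$,
\begin{equation}\label{eq:mean}
   EN_B(x)\le qx+\delta(x+k)\qquad\text{for all }0<x\le n .
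\end{equation}

$2^\circ$. \emph{All indices at once.} Since $N_B(j)$ is a sum of independent
indicators, and $EN_B(j)\le j+k$ by \eqref{eq:mean},
\[
  \log Ee^{\delta N_B(j)}\le(e^\delta-1)EN_B(j)\le\delta(1+\delta)EN_B(j)
   \le\delta\{qj+2\delta(j+k)\}.
\]
Let $W=\max_{1\le j\le n}\{N_B(j)-qj-3\delta(j+k)\}_+$. Bounding the maximum by
the sum, and $w_+$ by $e^{\delta w}/\delta$, we get
\[
   EW\le\delta^{-1}\sum_{j\ge1}e^{-\delta^2(j+k)}\to0 .
\]

$3^\circ$. \emph{The FDR index.} We have $V=N_B(\hat k_F)$ and, by
\eqref{eq:stepup}, $\hat k_F=T+V$. Thus $V\le q(T+V)+3\delta(T+V+k)+W$, that is,
\begin{equation}\label{eq:path}
   (1-q-3\delta)V\le(q+3\delta)T+3\delta k+W .
\end{equation}
Take expectations. Since $T=O(k)$ and $\delta$ is arbitrarily small, the lemma
follows.
\end{proof}

\section{Proof of the Lower Bound}\label{sec:lower}

We prove Theorem~\ref{th:lower} by taking $\mu=\mu^+$. Here $A$ is exactly the
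head, so Lemma~\ref{lem:count} gives $EV\le qa/(1-q)+o(k)$. We show that the
zero means alone nearly exhaust this allowance, which leaves almost nothing for
the tail.

Fix $0<c<1/(1-q)$ and let $j=\lfloor ca\rfloor$, so that $t_j\sim\tau$ by
\eqref{eq:quant}. Let $H$ and $Z$ count the exceedances $|y_i|\ge t_j$ in the
head and among the zero means, respectively. They are binomial, with parameters
$(a,1-o(1))$ and $(n-m,q_nj/n)$. By Chebyshev's inequality, $H/a\to1$ and
$Z/a\to qc$ in probability. As $1+qc>c$, with probability tending to one we have
$H+Z\ge j$, and hence $\hat k_F\ge j$. So $V_0=Z\,I\{\hat k_F\ge j\}$ satisfies
\[
   EV_0\ge(qc-o(1))a .
\]

The coordinates counted by $V_0$ are discoveries, and each has loss
$|z_i|^r\ge t_j^r$. At most $V-V_0$ tail coordinates are discovered, and each of
the others has loss $\mu_i^r$. Since $\mu_i\le\tau$ on the tail,
\[
  \rho(\hat\mu_F,\mu^+)\ge t_j^r\,EV_0+\sum_{\rm tail}\mu_i^r-\tau^r(EV-EV_0).
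\]
Inserting the bounds on $EV_0$ and $EV$, and using \eqref{eq:tail},
\[
  \liminf_{n\to\infty}\frac{\bar\rho(\hat\mu_F,\Theta_n)}{k\tau^r}
   \ge b_\eps+\Bigl(2qc-\frac q{1-q}\Bigr)(1+\eps)^{-p}.
\]
As $c\to1/(1-q)$ and $\eps\to0$, the right side tends to
$1/u-1+q/(1-q)=1/u+\kappa$. \qed

\section{Proof of the Upper Bound}\label{sec:upper}

We now prove Theorem~\ref{th:upper}. For any $\mu\in\Theta_n$, the loss is
\[
  \sum_i|\hat\mu_{F,i}-\mu_i|^r
   =\sum_{B\setminus S}|\mu_i|^r+\sum_S|z_i|^r+\sum_{A\setminus S}|\mu_i|^r .
\]
The first sum is at most $\sum_B|\mu_i|^r$. Recall that $\lambda=(1+\eps)\tau$,
and note that $E\sum_A|z_i|^r=O(k)$.

\medskip
\emph{Discoveries.} We have
\[
  \sum_S|z_i|^r\le\sum_A|z_i|^r+\lambda^rV+\sum_{i=1}^n(|z_i|^r-\lambda^r)_+ .
\]
By \eqref{eq:excess}, the expectation is at most $\lambda^rEV+O(k)$.

\medskip
\emph{Missed large means.} The observations outside $S$ are those of rank
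$j>\hat k_F$. By \eqref{eq:stepup} and \eqref{eq:excess},
\[
  \sum_{A\setminus S}|y_i|^r
   \le\lambda^r(|A|-T)+\sum_{j>\hat k_F}(|y|_{(j)}^r-\lambda^r)_+
   \le\lambda^r(|A|-T)+\sum_{j=1}^n(t_j^r-\lambda^r)_+ ,
\]
and the last sum is $o(k)$. According as $|z_i|\le\eps|y_i|$ or not, $|\mu_i|$ is
at most $(1+\eps)|y_i|$ or $(1+1/\eps)|z_i|$. Hence
\[
  E\sum_{A\setminus S}|\mu_i|^r\le(1+\eps)^r\lambda^r(|A|-ET)+O(k).
\]

\medskip
\emph{Conclusion.} Adding the three parts,
\[
  \rho(\hat\mu_F,\mu)\le\sum_B|\mu_i|^r+(1+\eps)^{2r}\tau^r\{|A|+EV-ET\}+O(k).
\]
By Lemma~\ref{lem:count},
\[
  EV-ET\le\frac{2q-1}{1-q}\,ET+o(k)\le\kappa(1-\eps)^{-p}k+o(k),
\]
and by \eqref{eq:trunc},
\[
  \sum_B|\mu_i|^r+(1-\eps)^r\tau^r|A|\le\sum_i(|\mu_i|\wedge\tau)^r\le k\tau^r/u .
\]
Since $p<r$ and $\tau\to\infty$, it follows that
\[
  \bar\rho(\hat\mu_F,\Theta_n)\le
   \frac{(1+\eps)^{2r}}{(1-\eps)^r}\,k\tau^r\{1/u+\kappa+o(1)\}.
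\]
Letting $\eps\to0$ proves Theorem~\ref{th:upper}, and completes the proof of
Theorem~\ref{th:main}. \qed

\section{From Original to Step-Down and Penalized FDR}\label{sec:down}

The step-down index $\hat k_G$ is the largest $j\ge0$ such that
$|y|_{(l)}\ge t_l$ for all $1\le l\le j$. Theorem 4.1 of ABDJ extends their upper
bound to every threshold between $t_{\hat k_F}$ and $t_{\hat k_G}$, which
includes those of their penalized estimators. This too has a short proof. The
extra condition below holds in their range of sparsity.

\begin{proposition}
Assume in addition that $\log n=O(\tau^2)$. If $\hat\mu$ is hard thresholding at
a data-dependent level $\hat t\in[t_{\hat k_F},t_{\hat k_G}]$, then
\[
  \sup_{\mu\in\Theta_n}|\rho(\hat\mu,\mu)-\rho(\hat\mu_F,\mu)|=o(k\tau^r).
\]
Hence Theorem~\ref{th:main} holds with $\hat\mu$ in place of $\hat\mu_F$.
\end{proposition}

We use the limiting crossing-point argument familiar from \cite{GW}, together
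with the monotonicity of the mean exceedance ratio noted in
\cite[Section 6.3]{ABDJ}.

\begin{proof}
$1^\circ$. \emph{Reduction.} Take $\eps=1/2$. The estimators differ in at most
$\hat k_F-\hat k_G$ coordinates, where
$|y_i|\le|y|_{(\hat k_G+1)}<t_1=O(\tau)$. In such a coordinate either loss is at
most $(t_1+|z_i|)^r\le C\tau^r+C(|z_i|^r-\lambda^r)_+$. By \eqref{eq:excess}, it
suffices to show that $E(\hat k_F-\hat k_G)=o(k)$ along every sequence of vectors
$\mu\in\Theta_n$. From \eqref{eq:path}, $\hat k_F\le C(k+W)$ with $EW\to0$, so it
is enough that $(\hat k_F-\hat k_G)/k\to0$ in probability. Passing to
subsequences, we may assume that $k^{-1}\sum_AP(|y_i|\ge t_k)$ has a limit $\alpha$.

$2^\circ$. \emph{The limiting count.} Let $N(x)=\#\{i:|y_i|\ge t_x\}$. The ratio
\begin{equation}\label{eq:mlr}
  P(|y_i|\ge t)/G(t)=E\bigl[e^{-\mu_i^2/2}\cosh(\mu_iz)\bigm||z|\ge t\bigr]
\end{equation}
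is nondecreasing in $t$ and equals $1$ at $t=0$. With \eqref{eq:mean}, this gives
$EN_B(xk)/k\to qx$ for each fixed $x>0$. Also $t_{xk}-t_k\to0$, because
$G(t+h)\le e^{-th}G(t)$ for $t,h\ge0$. Since $|A|=O(k)$ and each $|y_i|$ has
density at most $1$, we obtain $EN(xk)/k\to\alpha+qx$. By Chebyshev's inequality
and monotonicity in $x$,
\[
   N(xk)/k\to\alpha+qx
\]
in probability, uniformly on compact subsets of $(0,\infty)$. This line crosses
the diagonal at $x_*=\alpha/(1-q)$. Since $N(\hat k_F)=\hat k_F$ and $\hat k_F/k$
is tight, for each $\delta>0$ it holds with probability tending to one that
\[
  \hat k_F\le(x_*+\delta)k,\qquad\text{and}\qquad
  N(j)\ge j\ \text{ for all }\ \delta k\le j\le(x_*-\delta)k .
\]
If $\alpha=0$ we are done.

$3^\circ$. \emph{No early stop.} Let $\alpha>0$. For $1\le j\le\delta k$ and large
$n$, \eqref{eq:mlr} gives
$EN(j)/j\ge EN(\delta k)/(\delta k)\ge\alpha/(2\delta)$. Therefore
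\[
  P\{N(j)<j\}\le e^jEe^{-N(j)}\le e^{j-EN(j)/2}\le e^{-j\{\alpha/(4\delta)-1\}} .
\]
The sum of these bounds over $j\ge1$ tends to $0$ with $\delta$. Together with
$2^\circ$, this shows that $\hat k_G/k$ and $\hat k_F/k$ both tend to $x_*$ in
probability.
\end{proof}

\end{document}
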